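# Existence and least degree of rational rotation-minimizing motion interpolants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basic design problem for polynomial curves with rational rotation-minimizing frames (RRMF curves) is to join two given positions and orientations of a rigid body. It is shown that this problem always has a regular solution, and that any arc length exceeding the distance between the positions may be prescribed as well. Degree 7 suffices unless the displacement is parallel to both end tangents, and degree 9 suffices without exception. The value 7 is optimal, since there is an open set of data for which no RRMF curve of degree at most 6 is a solution. For data of order $k$ with non-zero end curvatures, the least sufficient degree is shown to be $6k+O(1)$ for $C^k$ interpolation and $4k+O(1)$ for $G^k$ interpolation.

## 1. Introduction

A rigid body that travels along a space curve, with one axis on the tangent and no roll about that axis, is oriented by a *rotation-minimizing frame* (RMF) [2]. Such a motion can be represented exactly in a design system if the path is polynomial and the frame is rational. The path is then called an *RRMF curve*.

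A *pose* consists of a point $\mathbf p$ and a right-handed orthonormal frame $F$, whose first vector is denoted by $\mathbf t$. An *interpolant* of two poses $(\mathbf p_0,F_0)$, $(\mathbf p_1,F_1)$ is a polynomial curve $\mathbf r(\xi)$ with a rational RMF $F(\xi)$, such that
$$
\mathbf r(0)=\mathbf p_0,\quad \mathbf r(1)=\mathbf p_1,\quad F(0)=F_0,\quad F(1)=F_1,\quad \mathbf r'\ne0\ \text{ on }[0,1].
$$
The displacement $\mathbf p_1-\mathbf p_0$ is denoted by $\Delta$.

The algebraic structure of RRMF curves has been studied extensively [4, 5, 7, 10, 14]. Farouki, Gentili, Giannelli, Sestini and Stoppato [9] characterized the whole set, and named the interpolation of poses as the intended application. Much less is known about the existence of interpolants. For one class of quintics, the problem was reduced in [11] to a polynomial equation of degree 6. Existence was proved there for densely sampled smooth data, but not in general. Degree 7 curves whose Euler–Rodrigues frame is rotation-minimizing were used in [12], and these do not cover all data (Example 7.1). The construction of [1] uses rational curves and does not prescribe both end frames. The existence theorem for prescribed arc lengths in [8] concerns Pythagorean-hodograph quintics with no condition on the frame.

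The present paper proves the following results.

* Any two poses have an interpolant of degree at most 9 with any prescribed arc length $L>|\Delta|$. Degree 7 suffices unless $\Delta\times\mathbf t_0=\Delta\times\mathbf t_1=0$ (Theorem 4.1).
* On a non-empty open set of data, no interpolant of degree at most 6 exists (Theorem 5.1). Thus 7 is exactly the least degree that suffices for almost all data.
* Data of any order $k$ can be interpolated in a degree that depends only on $k$. For non-zero end curvatures, the bounds obtained are optimal up to an additive constant (Theorem 6.1).

After the preliminaries in Section 2, it is shown in Section 3 that raising the degree by four allows the initial frame to be chosen freely. This yields the existence theorem in Section 4. The lower bound is proved in Section 5, and higher-order data are treated in Section 6. Section 7 contains examples, and Section 8 notes what remains open.

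## 2. Preliminaries on RRMF curves

Identify the complex unit $i$ with the quaternion $\mathbf i$, and the quaternion $\mathcal A=P+\mathbf jQ$ with $v=(P,Q)\in\mathbb C^2$. Let $\langle\ ,\ \rangle$ be the Hermitian product, linear in its first argument, and let $\omega(v,w)=\operatorname{Im}\langle w,v\rangle$. A bar on a polynomial conjugates its coefficients. Put
$$
\mu(v)=\mathcal A\mathbf i\mathcal A^*=(|P|^2-|Q|^2)\,\mathbf i-2P\bar Q\,\mathbf k,\qquad
\Phi(v)=\frac{(\mathcal A\mathbf i\mathcal A^*,\mathcal A\mathbf j\mathcal A^*,\mathcal A\mathbf k\mathcal A^*)}{|\mathcal A|^2}.
$$
Then $|\mu(v)|=|v|^2$, and $\Phi$ is a double covering of the set of frames by the unit sphere. A unitary transformation of $\mathbb C^2$ rotates space and turns the two normal vectors of every frame through a fixed angle.

For a function $v(\xi)$, write
$$
\sigma=|v|^2,\qquad N=N(v)=\omega(v,v').
$$
The Euler–Rodrigues frame $\Phi(v)$ turns about its first vector at the rate $2N/\sigma$ [9, §2]. Hence the RMFs of a curve with $\mathbf r'=h\mu(v)$, $h>0$, are
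$$
\Phi(ve^{-i\theta}),\qquad \theta'=N/\sigma. \tag{1}
$$
The following facts are due to Dietz, Hoschek and Jüttler [6] and to Han [14], respectively; see also [9, §2].

**Theorem 2.1.** *A polynomial curve that is regular on $[0,1]$ and has a rational unit tangent satisfies $\mathbf r'=h\mu(v)$, where $h$ is a real polynomial positive on $[0,1]$, and $v$ is a pair of coprime complex polynomials. It is an RRMF curve if and only if*
$$
N/\sigma=\operatorname{Im}(\gamma'/\gamma) \tag{2}
$$
*for some complex polynomial $\gamma\neq0$. In that case $\Phi(v/\gamma)$ is a rational RMF.*

Factoring $\gamma$ shows that (2) implies
$$
\frac N\sigma=\sum_j\kappa_j\frac{\operatorname{Im}z_j}{|\xi-z_j|^2},\qquad \kappa_j\in\mathbb Z, \tag{3}
$$
where the $z_j$ are the distinct roots of $\sigma$ in the upper half-plane. The next lemma contains the known planarity results of [5, 14].

**Lemma 2.2.** *(a) If $v=v_0+v_1\xi$ with $v_0,v_1$ independent over $\mathbb C$, then $N/\sigma=\kappa\operatorname{Im}z/|\xi-z|^2$ with $|\kappa|<1$.*

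*(b) If $\deg v\le2$ and $N=0$, then $\mu(v)$ lies in a plane through the origin.*

*Proof.* In (a),
$$
\kappa=\frac{\operatorname{Im}\langle v_1,v_0\rangle}{\sqrt{|v_0|^2|v_1|^2-(\operatorname{Re}\langle v_1,v_0\rangle)^2}},
$$
and the Cauchy–Schwarz inequality applies. In (b), $N=0$ says that the coefficients of $v$ have a real Gram matrix. A unitary transformation then makes $v$ real, so that $\mu(v)\perp\mathbf j$. ∎

## 3. Adjustment of the initial frame

For a triple $(v,\gamma,s)$ with $s$ real, define $E=(E_1,E_2)$ by
$$
E_1=|v|^2-s|\gamma|^2,\qquad E_2=N(v)-s\operatorname{Im}(\gamma'\bar\gamma).
$$
The equation $E=0$ implies (2), and is preserved when $v$ and $\gamma$ are multiplied by the same real function. Consider the spaces of polynomial triples
$$
\mathcal X_1=\{(v,1,s):\deg v\le1,\ \deg s\le2\},\qquad
\mathcal X_2=\{(v,\gamma,1):\deg v,\deg\gamma\le2\}.
$$
On $\mathcal X_m$, the map $E$ takes values in the pairs of real polynomials of degrees at most $2m$ and $2m-2$.

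**Definition 3.1.** Let $\mathcal M_m$ be the manifold of zeros of $E$ in $\mathcal X_m$ at which $E$ is a submersion, $v$ has no zero in $[0,1]$, and $v(0),v'(0)$ are independent over $\mathbb C$. For $x=(v,\gamma,s)\in\mathcal M_m$, put
$$
\Psi(x)=\left(\Phi\Big(\frac{v(1)}{\gamma(1)}\Big),\ \int_0^1\xi^4\mu(v)\,d\xi,\ \int_0^1\xi^4|v|^2\,d\xi\right).
$$

The next result inserts the tangent indicatrix of an RRMF quintic into a very short parameter interval at $\xi=0$. The method is modelled on the familiar smoothing of two rational curves joined at a node.

**Proposition 3.2.** *Let $x_0\in\mathcal M_m$, and let $F_0$ be any frame. Near $(x_0,0)$ in $\mathcal M_m\times\mathbb R$ there is a smooth map $\Psi(x,\varepsilon)$ with $\Psi(x,0)=\Psi(x)$ and the following property. For $\varepsilon>0$, its components are the final frame, displacement and arc length of a regular RRMF curve of degree at most $2m+5$ with initial frame $F_0$.*

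*Proof.* By constant factors and a unitary transformation, normalize $x_0$ so that $\gamma(0)=s(0)=1$, $v(0)=(1,0)$, and the second component $y$ of $v'(0)$ is positive. The equation $E=0$ then gives
$$
v'(0)=\big(\gamma'(0)+\tfrac12s'(0),\ y\big). \tag{4}
$$
For $(v,\gamma,s)\in\mathcal X_m$ near $x_0$, put $u=\varepsilon/\xi$ and
$$
\tilde v=v+(P_1,Q_1)u+(P_2,Q_2)u^2,\qquad \tilde\gamma=\gamma+g_1u+g_2u^2,
$$
with six new complex unknowns. We solve $E(\tilde v,\tilde\gamma,s)=0$.

The function $E_1$ contains the powers $\xi^{-4},\dots,\xi^{2m}$, and $\xi E_2$ contains the powers $\xi^{-3},\dots,\xi^{2m-1}$. Both are polynomials in $\xi$ and $u$. Thus the coefficient of $\xi^{-j}$ is divisible by $\varepsilon^j$. The constant term of $\xi E_2$ is divisible by $\varepsilon$. Carry out these divisions. The resulting system is smooth in $\varepsilon$, and at $\varepsilon=0$ it splits into three parts.

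1. The coefficients that were not divided give $E(v,\gamma,s)=0$. This does not involve the new unknowns.
2. At $x_0$, the negative powers give seven real equations, equivalent to
$$
\dot{\mathsf P}\bar{\mathsf P}+\dot{\mathsf Q}\bar{\mathsf Q}=\dot\Gamma\bar\Gamma. \tag{5}
$$
Here $\mathsf P=1+P_1u+P_2u^2$, $\mathsf Q=Q_1u+Q_2u^2$, $\Gamma=1+g_1u+g_2u^2$, and dots denote $d/du$.
3. At $x_0$, the constant term of $\xi E_2$ gives
$$
2\operatorname{Im}\langle v'(0),(P_1,Q_1)\rangle-2\operatorname{Im}(\gamma'(0)\bar g_1)+s'(0)\operatorname{Im}g_1=0. \tag{6}
$$

Adjoin the equation $\operatorname{Re}Q_1=2$. The constant term of (5) gives $P_1=g_1$. By (4), equation (6) then becomes $-2y\operatorname{Im}Q_1=0$, so $Q_1=2$. The coefficients of $u,u^2,u^3$ in (5) give, successively,
$$
P_2=g_2-2,\qquad Q_2=\bar g_1,\qquad \operatorname{Re}g_2=1+\tfrac14|g_1|^2. \tag{7}
$$
Each of these eliminations solves a non-singular real linear equation.

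The map
$$
(g_1,g_2)\longmapsto G=(P_2,Q_2)/g_2=(1-2/g_2,\ \bar g_1/g_2)
$$
is a diffeomorphism from the paraboloid in (7) onto the unit sphere minus $(1,0)$. Its inverse is $g_2=2/(1-G_1)$, $\bar g_1=2G_2/(1-G_1)$. At least one of the two unit vectors representing $F_0$ differs from $(1,0)$. Therefore, after adjoining the three equations $\Phi(G)=F_0$, we have twelve real equations for the twelve new real unknowns, with a solution at which their Jacobian is invertible.

Since $E$ is a submersion at $x_0$, the entire system is a submersion at $\varepsilon=0$. By the implicit function theorem, its nearby solutions form a smooth family parametrized by $(x,\varepsilon)\in\mathcal M_m\times\mathbb R$, whose component in $\mathcal X_m$ is $x$ when $\varepsilon=0$.

Now $\xi^2\tilde v$ and $\xi^2\tilde\gamma$ are polynomials satisfying (2). Hence $\mathbf r'=\mu(\xi^2\tilde v)$ defines an RRMF curve of degree at most $2m+5$. For $\varepsilon>0$ its initial frame is $\Phi(G)=F_0$. Its final frame, displacement and length are smooth in $(x,\varepsilon)$, and reduce to $\Psi(x)$ at $\varepsilon=0$.

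It remains to verify regularity. We have $|\mathbf r'|=s\,|\xi^2\tilde\gamma|^2$, where $s>0$ on $[0,1]$ and $\xi^2\tilde\gamma$ equals $\varepsilon^2g_2\ne0$ at $\xi=0$. By (7), at the base solution
$$
\operatorname{Re}\Gamma(u)=|1+\tfrac12g_1u|^2+u^2.
$$
This has a positive lower bound on $\mathbb R$, which persists for nearby solutions. Thus $\tilde\gamma=\gamma(\xi)-1+\Gamma(\varepsilon/\xi)$ has no zero in some fixed interval $(0,\xi_1]$. On $[\xi_1,1]$ it is uniformly close to $\gamma$, which does not vanish. ∎

**Remark 3.3.** The solutions of (5) generate the RRMF quintics of [10]. In the terminology of complex hyperbolic geometry [13], the curves $(\mathsf P,\mathsf Q)/\Gamma$ are $\mathbb R$-circles, and the map to $G$ is the Cayley transform.

## 4. Interpolants of degree 7 and 9

**Theorem 4.1.** *For any two poses and any $L>|\Delta|$, there is an interpolant of arc length $L$ and degree at most 9. If $\Delta\times\mathbf t_0$ and $\Delta\times\mathbf t_1$ are not both zero, there is one of arc length $L$ and degree at most 7.*

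*Proof.* Replacing $\mathbf r(\xi)$ by $-\mathbf r(1-\xi)$ preserves $\Delta$ and $L$, and exchanges the end frames. It is therefore enough to obtain degree 7 when $\Delta\times\mathbf t_1\ne0$, and degree 9 when $\Delta\times\mathbf t_1=0$.

Rotate space so that $F_1=\Phi(1,0)=(\mathbf i,\mathbf j,\mathbf k)$. Write $\Delta=\delta\mathbf i-2\eta\mathbf k$ with $\delta\in\mathbb R$, $\eta\in\mathbb C$. In terms of the product $[f,g]=\int_0^1\xi^4f\bar g\,d\xi$ and its norm, the last two components of $\Psi(x)=(F_1,\Delta,L)$ read
$$
\|P\|^2=\tfrac12(L+\delta),\qquad \|Q\|^2=\tfrac12(L-\delta),\qquad [P,Q]=\eta. \tag{8}
$$

*The case $\eta\ne0$.* On $\mathcal X_1$, the polynomial $s$ controls $E_1$, while $E_2=\omega(v(0),v(1))$. Hence $E$ is a submersion wherever $v\ne0$. Let $e_1,e_2$ be a real orthonormal basis of the linear polynomials with $e_1(1)=0$. The polynomials
$$
P=\alpha e_1+\beta e_2,\qquad Q=we_1\qquad(\alpha\in\mathbb R,\ \beta>0,\ w\in\mathbb C\setminus\{0\}),
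$$
with $s=|v|^2$, define points of $\mathcal M_1$ with final frame $F_1$. Equations (8) are solved by
$$
\alpha=|\eta|\sqrt{\frac2{L-\delta}},\qquad w=\frac{\bar\eta}{\alpha},\qquad \beta=\sqrt{\frac{L^2-|\Delta|^2}{2(L-\delta)}}.
$$
This solution depends smoothly on $(\Delta,L)$, and rotations vary the final frame freely. Thus $\Psi$ is a submersion there. The equation $\Psi(x,\varepsilon)=(F_1,\Delta,L)$ is consequently solvable for small $\varepsilon>0$, and Proposition 3.2 gives degree at most 7.

*The case $\eta=0$.* Put $y=1-\xi$. For $q>-9/4$, define
$$
\rho=\frac{[y,(1+qy)^3]}{[y^3,1+qy]}=\frac{4q^3+27q^2+72q+84}{4q+9}.
$$
The last numerator is increasing and equals $105/8$ at $q=-9/4$, so $\rho>0$. Set
$$
P=(1+qy)^2-\rho y^2,\qquad Q=2\sqrt\rho\,y(1+qy),\qquad \gamma=(1+qy)^2+\rho y^2.
$$
This is a zero of $E$ in $\mathcal X_2$ with final frame $F_1$, and
$$
[P,Q]=0,\qquad [\gamma,Q]=2\rho\,[y^2,Q]\ne0. \tag{9}
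$$

To see that it belongs to $\mathcal M_2$, consider
$$
K(\xi,\zeta)=P(\xi)\bar P(\zeta)+Q(\xi)\bar Q(\zeta)-\gamma(\xi)\bar\gamma(\zeta).
$$
Since $P,Q,\gamma$ form a basis of the quadratics, the coefficient matrix of $K$ defines a submersion to the Hermitian $3\times3$ matrices. The pair $E=(K,\operatorname{Im}\partial_\xi K)|_{\zeta=\xi}$ is a surjective linear function of this matrix, so $E$ is a submersion. The other conditions of Definition 3.1 hold because $P+iQ$ is the square of a linear polynomial with a non-real root.

Scale $(v,\gamma)$ so that $\|P\|^2+\|Q\|^2=L$, and call the result $x(q)$. Its displacement is $\delta(q)\mathbf i$, where $\delta(q)$ is analytic. As $q\to-9/4$ we have $\rho\to\infty$, and before scaling $P\sim-\rho y^2$ and $Q=O(\sqrt\rho)$. As $q\to\infty$ we have $\rho=q^2+O(q)$, so that $P=O(q)$ and $Q\sim2q^2y^2$. Hence $\delta(q)$ runs from $L$ to $-L$, and $\delta(q)-\delta$ changes sign at some $q_0$.

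The map formed by the final frame, the length and $[P,Q]$ is a submersion at $x(q_0)$. Indeed, rotations vary the frame, and scaling varies only the length. For $\lambda\in\mathbb C$, the variation
$$
\dot P=\lambda\gamma,\qquad \dot Q=0,\qquad \dot\gamma=\bar\lambda P+2i(\operatorname{Im}\lambda)\gamma
$$
preserves $K$ and the final frame to first order. It changes $[P,Q]$ by $\lambda[\gamma,Q]$, which is arbitrary by (9).

Consequently, for $q$ near $q_0$, the path $x(q)$ deforms continuously into paths $x_\varepsilon(q)$ with
$$
\Psi(x_\varepsilon(q),\varepsilon)=(F_1,\ \delta_\varepsilon(q)\mathbf i,\ L).
$$
For small $\varepsilon>0$, the function $\delta_\varepsilon(q)-\delta$ still takes both signs, and therefore vanishes somewhere. Proposition 3.2 gives degree at most 9. ∎

## 5. Insufficiency of degrees below 7

Several classes of RRMF quintics are known [4, 7]. The following argument applies to all of them, because it places no restriction on the degree of $\gamma$ in (2).

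**Theorem 5.1.** *Suppose that $\mathbf t_0=\mathbf t_1$, $F_0\ne F_1$, and $\Delta$ is a negative multiple of $\mathbf t_0$. Then no data sufficiently close to these admit an interpolant of degree at most 6.*

*Proof.* Take $\mathbf t_0=\mathbf i$, and suppose that a sequence of data converging to the given data has such interpolants. Write $\mathbf r'=h\mu(v)$ as in Theorem 2.1, suppressing the sequence index. We pass to subsequences as needed.

Along a planar curve, the RMF rotates about the normal of the plane. The angle of the rotation between its end frames is therefore the angle between its end tangents. Since $\mathbf t_0=\mathbf t_1$ and $F_0\ne F_1$, we may assume that none of the curves is planar. By (3) and Lemma 2.2, it follows that $\deg v=2$, $\deg h\le1$ and $N\ne0$.

Put $\tau=\xi/(1-\xi)$ and write $v=(1-\xi)^2(v_0+v_1\tau+v_2\tau^2)$. From now on, $N$ and $\sigma$ refer to the quadratic in $\tau$. Condition (2) is unaffected by this change of parameter and removal of a real factor, so (3) still holds. In particular, factoring the positive quartic $\sigma$ into real quadratics $\sigma_1\sigma_2$, we find that
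$$
N,\ \sigma_1,\ \sigma_2\quad\text{are linearly dependent.} \tag{10}
$$

After multiplication by positive constants, $h$ and $v$ converge to non-zero limits. Since the end tangents tend to $\mathbf i$, the limiting quadratic has the form $(p_0+p_1\tau+p_2\tau^2,\ \nu\tau)$. The limit of $\int_0^1h\mu(v)\,d\xi$ is a non-negative multiple of $-\mathbf i$. Hence $\nu\ne0$ and, with $M_j=\int_0^1h\,\xi^j(1-\xi)^{4-j}d\xi$,
$$
\begin{gathered}
M_1p_0+M_2p_1+M_3p_2=0,\\
M_2(|p_1|^2+|\nu|^2)\ge M_0|p_0|^2+2M_2\operatorname{Re}(p_0\bar p_2)+M_4|p_2|^2.
\end{gathered}\tag{11}
$$
As $h$ is linear and non-negative on $[0,1]$, the vector $(M_0,\dots,M_4)$ is proportional to a convex combination of $(10,2,1,1,2)$ and $(2,1,1,2,10)$. Therefore
$$
M_1M_3\le\tfrac94M_2^2,\qquad M_0M_4\ge20M_2^2. \tag{12}
$$

*The case $p_0p_2=0$.* Here $|v_0||v_2|\to0$ along the sequence. Replace $\tau$ by $|v_0|\tau$ and divide the quadratic by $|v_0|$. It then converges to $(e^{i\alpha},0)+(p_1,\nu)\tau$ for some $\alpha$, and these two coefficients are independent. Thus $\sigma$ has a simple root in the upper half-plane, of modulus comparable to $|v_0|$, whose coefficient $\kappa$ in (3) converges to a number in $(-1,1)$ by Lemma 2.2(a). Being an integer, this coefficient is eventually zero.

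The same argument in the variable $1/\tau$ gives a root of modulus comparable to $1/|v_2|$ whose coefficient is eventually zero. The two roots are distinct, so (3) gives $N=0$, a contradiction.

*The case $p_0p_2\ne0$.* The limit of $\sigma$ is now a positive quartic, and (10) passes to the limit. Rescale $\tau$ and multiply the quadratic by a complex constant, so that $p_0=e^{i\alpha}$ and $p_2=e^{-i\alpha}$. With the correspondingly rescaled $M_j$, both (11) and (12) remain valid. Put
$$
a=M_1/M_2,\quad b=M_3/M_2,\quad c=\cos2\alpha,\quad A=a+bc,\quad B=b+ac.
$$
Then $p_1=-ap_0-bp_2$, $|p_1|^2=aA+bB$, and
$$
N=\sin2\alpha\,(b-2\tau+a\tau^2),\qquad \sigma=1-2A\tau+S\tau^2-2B\tau^3+\tau^4.
$$
By (11) and (12),
$$
S=2c+|p_1|^2+|\nu|^2\ge4c+2\sqrt{20}>4c+8. \tag{13}
$$
If $\sin2\alpha=0$, then $N=0$ and $p_0=\pm p_2$. Passing to the limit in (1) gives $F_0=F_1$, which is excluded. Hence $\sin2\alpha\ne0$.

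Write the factorization as
$$
\sigma=(\rho-2u\tau+\rho^{-1}\tau^2)(\rho^{-1}-2w\tau+\rho\tau^2),\qquad\rho>0.
$$
With $T=\rho^2+\rho^{-2}$, comparison of coefficients gives
$$
A=\rho w+u/\rho,\qquad B=\rho u+w/\rho,\qquad S=T+4uw, \tag{14}
$$
and (10) becomes
$$
a(\rho w-u/\rho)+b(\rho u-w/\rho)=\rho^2-\rho^{-2}. \tag{15}
$$

Suppose first that $\rho\ne1$. Put $\Pi=aA+bB$ and $R=aB+bA$, so that $2AB=R+c\Pi$ and $A^2+B^2=\Pi+cR$. Solving (14) for $u,w$ gives $(T^2-4)uw=TAB-A^2-B^2$, and turns (15) into $T^2-4=T\Pi-2R$. Since $|\nu|^2=T+4uw-2c-\Pi$, we obtain
$$
(T^2-4)|\nu|^2=(T-2c)(T^2-4-T\Pi+2R)=0,
$$
contrary to $\nu\ne0$.

If $\rho=1$, then $A=B=u+w$. As $c\neq1$, this gives $a=b$, and $a\le3/2$ by (12). Hence
$$
S\le2+A^2\le2+\tfrac94(1+c)^2\le2+\tfrac92(1+c)<8+4c,
$$
contrary to (13). ∎

## 6. Interpolation of higher-order data

*Data of order $k\geq1$* consist of the two poses and the derivatives of orders $1,\dots,k$ at both ends, the first derivatives being positive multiples of $\mathbf t_0$ and $\mathbf t_1$. A $C^k$ *interpolant* matches these derivatives. A $G^k$ *interpolant* matches them after a regular increasing change of parameter near each end.

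**Theorem 6.1.** *(a) All data of order $k$ have a $C^k$ interpolant of degree at most $10k+13$.*

*(b) If $k\ge2$ and both end curvatures are non-zero, there is a $C^k$ interpolant of degree at most $6k+17$, and a $G^k$ interpolant of degree at most $4k+21$.*

*(c) The data that have a $C^k$ interpolant of degree at most $6k$, or a $G^k$ interpolant of degree at most $4k$, form a set of measure zero.*

Some notation is needed for the proof. At each end use the local parameter $z=\xi$ or $z=\xi-1$. Extend the data there to an analytic curve $\mathbf c(z)$ whose unit tangent differs from its initial value at exact order $l\le k$. This can be arranged by the choice of $\mathbf c^{(k+1)}(0)$, and $l=1$ if the curvature is non-zero. Let $\ell$ be the larger of the two values of $l$.

Write the RMF of $\mathbf c$ with the prescribed value at $z=0$ as $\Phi(U)$, where $|U|=1$ and $N(U)=0$. Then
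$$
U=U_0+U_lz^l+\cdots,\qquad U_l\ne0,\quad \langle U_l,U_0\rangle=0.
$$
Put $W=\xi^k(1-\xi)^k$, and denote the linearization of $N$ by
$$
\Lambda(b,Z)=\omega(b,Z')+\omega(Z,b')=\omega(b,Z)'-2\omega(b',Z). \tag{16}
$$
For a real function $\phi$,
$$
\Lambda(\phi b,Z)=\phi\Lambda(b,Z)-\phi'\omega(b,Z). \tag{17}
$$

**Lemma 6.2.** *For $n\in\{2,3\}$, there is a $\mathbb C^2$-valued polynomial $C$ of degree $e=2\ell+4$, with $N(C)=0$ and no real zeros, that has the following properties.*

1. *At each end, $c:=\omega(U_l,C|_{z=0})\ne0$ and $\omega(U,C)=\frac{2lc}{k+l}z^l+O(z^{l+1})$.*
2. *The map $N$, from polynomials of degree at most $e$ to real polynomials of degree at most $2e-2$, is a submersion at $C$.*
3. *For either end and $0\le j\le l$, the kernel of its differential contains a polynomial $Z=Z_jz^j+O(z^{j+1})$ with $\omega(U_0,Z_j)\ne0$, which vanishes to order at least $\ell+1$ at the other end.*
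4. *The map $g\mapsto\int_0^1W^ng\,\mu(C)\,d\xi$, on real polynomials of degree at most 4, is onto $\mathbb R^3$. Its kernel contains a polynomial positive on $[0,1]$.*

*Proof.* We use the classical generating function for Legendrian curves (compare [3]). In this proof $x=2\xi-1$, and primes denote $d/dx$. For a real polynomial $S$ and $a>0$, put
$$
X=(1,ax),\qquad Y(S)=(2S-xS',\ S'/a),\qquad C=X+iY(S).
$$
Then $X\cdot Y'=X'\cdot Y$, so $N(C)=0$. Clearly $C$ has no real zeros.

Let $q=\ell+2$, $\Sigma=(1-x^2)^q$ and
$$
(y_1,y_2)=Y(\Sigma)=2(1-x^2)^{q-1}\big(1+(q-1)x^2,\ -qx/a\big).
$$
Fix $a$ so that $\int W^n(y_1^2-y_2^2)=0$. After a generic unitary transformation of the data, at both ends
$$
\det(X,\operatorname{Re}U_0)\ne0,\qquad \det(\operatorname{Re}U_0,\operatorname{Re}U_l)\ne0. \tag{18}
$$

We have $\omega(U,C)=\operatorname{Re}U\cdot Y-\operatorname{Im}U\cdot X$. By the second condition in (18), the end values of $S,S'$ can be chosen so that this vanishes at $z=0$ and $c\ne0$. By the first, its coefficient of $z^j$ is a non-zero multiple of the end value of $S^{(j+1)}$, plus terms involving only lower derivatives. Hermite interpolation therefore gives $S_0$, of degree at most $2\ell+3$, for which property 1 holds.

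Take $S=S_0+T\Sigma$ with $T$ large. This preserves property 1. For property 3, take $Z=iY(S_1)$, where $S_1$ is the product of $z^{j+1}$ and the $q$th power of the local parameter at the other end.

For property 2, suppose $\deg Z\le e$ and $\Lambda(C,Z)=0$. The polynomial $\omega(C,Z)$ lies in a space of dimension $2e+1$. If it vanishes, so does $\omega(C',Z)$, by (16). The real plane spanned by $C,C'$ is its own $\omega$-orthogonal complement, so $Z=\alpha C+\beta C'$ with real $\alpha,\beta$. These are polynomials, because $\det(X,X')$ is a non-zero constant.

Now $\det(Y,\operatorname{Im}Z)=\beta\det(Y,Y')$ and $\deg\det(Y,Y')=2e-2$, so $\deg\beta\le2$. If $\beta=0$, then $\alpha$ is constant. Thus the kernel has dimension at most $2e+5$. The rank is at least $4(e+1)-(2e+5)=2e-1$, as required.

Finally, property 4 is an open condition. After division by suitable multiples of $T^2,T^2,T$, the components of $\mu(C)$ tend, as $T\to\infty$, to
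$$
m_1=y_1^2-y_2^2,\qquad m_2=y_1y_2,\qquad m_3=y_2-axy_1.
$$
It suffices to verify the property for these functions. The constant $g=1$ lies in the kernel, by the choice of $a$ and because $m_2,m_3$ are odd.

If surjectivity failed, then by parity either $m_1$ or a non-trivial combination of $m_2,m_3$ would be orthogonal to all quartics with respect to $W^n$. It would then have at least five zeros in $(-1,1)$. However, $m_1$ has at most four. Also, $m_2$ vanishes there only at $x=0$, and
$$
\frac{m_3}{m_2}=\frac1{y_1}+\frac{a^2}{2q(1-x^2)^{q-1}}
$$
is strictly increasing in $x^2$. A non-trivial combination of $m_2,m_3$ therefore has at most three zeros. ∎

*Proof of Theorem 6.1.*

**The $C^k$ interpolants.** Apply the lemma with $n=3$. At each end put $b=\phi U$, where $\phi=1+\phi_1z+\dots+\phi_{k-l}z^{k-l}$ has unknown real coefficients. Let $B_0$ be the polynomial of degree less than $2k$ that agrees with $b$ modulo $z^k$ at both ends. Allowing $C$ to vary, consider
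$$
B=\varepsilon B_0+WC,\qquad N(B)=\varepsilon^2N(B_0)+\varepsilon\Lambda(B_0,WC)+W^2N(C).
$$
Automatically $N(B)=O(z^{k-1})$. Hence $N(B)=0$ provided that its polynomial quotient by $W^2$ vanishes, together with its Taylor coefficients of orders $k-1,\dots,2k-1$ at both ends. Divide these coefficients by $\varepsilon$. Since $\Lambda(z^kD,z^kZ)=z^{2k}\Lambda(D,Z)$, the system at $\varepsilon=0$ is
$$
N(C)=0,\qquad \Lambda(b,WC)=O(z^{2k})\ \text{ at both ends}. \tag{19}
$$

For the polynomial $C$ of the lemma, property 1 and (16) give $\Lambda(U,WC)=O(z^{k+l})$, while $\omega(U,WC)$ has exact order $k+l$. By (17), we can solve (19) by taking for $\phi$ the Taylor polynomial of
$$
\exp\int_0^z\frac{\Lambda(U,WC)}{\omega(U,WC)}.
$$
The system is a submersion at this solution, because it has the following triangular structure.

* Property 2 controls $N(C)$.
* The variations in property 3 preserve $N(C)$, and successively control the coefficients of orders $k-1,\dots,k+l-1$.
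* By (17), varying $\phi_j$ first changes the coefficient of order $k+l+j-1$, at a non-zero rate.

There are thus nearby solutions with $N(B)=0$ for small $\varepsilon>0$.

Since $\omega(U_l,U_0)=0$ and $c\ne0$, the vectors $B_0$ and $C$ are independent over $\mathbb R$ near each end. Away from the ends, $B$ is close to $WC\neq0$. Hence $B$ has no zero in $[0,1]$.

Fix a small $\varepsilon>0$. Let $h_0$, of degree less than $2k$, agree with $|\mathbf c'|/(\varepsilon\phi)^2$ modulo $z^k$ at both ends. For every $g$ of degree at most 4, the hodograph
$$
\mathbf r'=(h_0+Wg)\,\mu(B)
$$
has the prescribed end derivatives. Property 4 persists with $W\mu(B)$ in place of $W^3\mu(C)$, so $g$ can be chosen to give the displacement $\Delta$. Adding a large multiple of a positive kernel element makes $h_0+Wg>0$ on $[0,1]$. The rational RMF $\Phi(B)$ has the prescribed end values, and
$$
\deg\mathbf r\le2(2k+2\ell+4)+(2k+4)+1=6k+4\ell+13.
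$$
This proves (a) and the first assertion of (b).

**The $G^k$ interpolants.** Now $l=1$. Parametrize each $\mathbf c$ by arc length, and apply the lemma with $n=2$. Repeat the construction with
$$
b=(\psi'/g)^{1/2}\,U\circ\psi,\qquad \psi=z+\psi_2z^2+\dots+\psi_kz^k,\qquad \mathbf r'=\varepsilon^{-2}g\,\mu(B),
$$
where $g$ varies near the positive polynomial of property 4. Then $\mathbf r'\equiv(\mathbf c\circ\psi)'$ modulo $z^k$. Adjoin the equation $\int_0^1g\,\mu(B)\,d\xi=\varepsilon^2\Delta$. By property 4, it holds at $\varepsilon=0$ and is controlled by $g$.

For the polynomial $C$ of the lemma, $\Lambda(b,WC)=O(z^{k+1})$ for all $\psi$ and $g$. Moreover,
$$
\frac{\partial b}{\partial\psi_j}=\frac{jz^{j-1}}{2\psi'}\,b+z^j(\psi'/g)^{1/2}\,U'\circ\psi.
$$
By (17) and property 1, the derivative of $\Lambda(b,WC)$ with respect to $\psi_j$ is therefore
$$
\pm\frac{c}{\sqrt{g|_{z=0}}}\left(k-j-\frac{j(j-1)}{k+1}\right)z^{k+j-1}+O(z^{k+j}).
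$$
The bracket vanishes only if $j^2=k(k+1-j)$. In that event the two factors on the right are coprime, so $k$ is a square.

If $k$ is not a square, (19) can thus be solved successively for $\psi_2,\dots,\psi_k$, and the whole system is again a submersion. This gives degree at most $2(2k+6)+5=4k+17$. If $k$ is a square, extend the data to order $k+1$. This completes (b).

**The lower bounds.** Consider RRMF curves of degree at most $d$. Write $\mathbf r'=h\mu(v)$ as in Theorem 2.1, with $h(0)=1$, $F(0)=\Phi(v(0))$ and $\deg v=m$. The coefficient matrix of
$$
H(\xi,\zeta)=P(\xi)\bar P(\zeta)+Q(\xi)\bar Q(\zeta)
$$
has rank at most 2, and determines $v$ up to a unitary transformation. On the diagonal $\zeta=\xi$ we have $H=\sigma$ and $\partial_\xi H=\frac12\sigma'+iN$.

Only finitely many complex matrices of rank at most 2 have these two restrictions. Otherwise, the variety that they form would have a point at infinity. This would be a non-zero polynomial $H=P_1(\xi)P_2(\zeta)+Q_1(\xi)Q_2(\zeta)$ with $H=\partial_\xi H=0$ on the diagonal. The Wronskian of $P_1,Q_1$ would vanish, making $H$ a product $f(\xi)g(\zeta)$. Such a product cannot vanish on the diagonal unless it is zero.

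If $\sum|\kappa_j|$ is bounded, then by (3) each $\sigma$ allows only finitely many $N$. The corresponding polynomials $v$ therefore form a semialgebraic set of dimension at most $(2m+1)+4$. The factor $h$ and the point $\mathbf r(0)$ contribute at most $(d-1-2m)+3$ further parameters. Hence the curves, together with their frames, form a countable union of manifolds of dimension at most $d+7$.

Data of order $k$ have $6k+8$ parameters, and their classes modulo reparametrization have $4k+8$. This proves (c). ∎

## 7. Examples

**Example 7.1.** The degree 7 curves of [5, 12] are generated by cubics $v$ with $N=0$. Write $v=\sum v_j\xi^j(1-\xi)^{3-j}$ and $\omega_{jl}=\omega(v_j,v_l)$. Then $N=0$ means
$$
\omega_{01}=\omega_{02}=\omega_{13}=\omega_{23}=3\omega_{03}+\omega_{12}=0.
$$
For $F_0=\Phi(1,0)$ and $F_1=\Phi(1,1)$ we have $\omega_{03}=0$. All the $\omega_{jl}$ then vanish, and the curve is planar. Since $\mathbf t_0=\mathbf i$ and $\mathbf t_1=-\mathbf k$, this class cannot attain $\Delta=\mathbf j$. Theorem 4.1 gives interpolants of these data, of degree at most 7, for every length $L>1$.

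The next two examples concern data with $\Delta$ parallel to both end tangents.

**Example 7.2.** For $w\in\mathbb C\setminus\{0\}$, let $v=(1-\xi,\ w\xi(1-2\xi))$. Then $N=0$, and the resulting regular quintic has
$$
F_0=\Phi(1,0),\quad F_1=\Phi(0,w),\quad \Delta=\big(\tfrac13-\tfrac2{15}|w|^2\big)\mathbf i,\quad L=\tfrac13+\tfrac2{15}|w|^2.
$$
Up to similarity, this solves all such data with $\mathbf t_1=-\mathbf t_0$.

**Example 7.3.** With $x=2\xi-1$, put
$$
P=(1+3x^2)\cos\alpha+i(3x+x^3)\sin\alpha,\qquad Q=\frac{1-x^2}{\sqrt7}\,(3\sin\alpha-7ix\cos\alpha).
$$
Then $N=0$, $v$ has no zero in $[0,1]$, and its end values are $4(e^{\mp i\alpha},0)$. The displacement is $(\frac{64}{15}\cos^2\alpha+\frac{128}{35}\sin^2\alpha)\,\mathbf i$. This degree 7 curve advances the body along its initial tangent, and leaves it turned about that direction through the arbitrary angle $4\alpha$.

## 8. Closure

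Any two poses of a rigid body can be joined by a regular polynomial path of prescribed length $L>|\Delta|$ that carries a rational rotation-minimizing frame. The least degree that suffices for almost all data is 7, and degree 9 always suffices. For higher-order data with non-zero end curvatures, a count of parameters gives the required degree to within an additive constant.

Two questions are not settled here. The first is whether degree 7 suffices for the exceptional data of Theorem 4.1. If the length is left free, Examples 7.2 and 7.3 reduce this to the cases where $\Delta=0$, or where $\Delta$ is opposite to $\mathbf t_0=\mathbf t_1$. The second concerns shape. The proofs obtain interpolants by deforming singular curves, so these may turn sharply near an end point, and they give no bound on curvature or bending energy.
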